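\documentclass{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\upshape{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kosc}{K_{\mathrm{osc}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\cn}{cn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Scale-critical curve diffusion flows via one estimate]{Scale-critical curve diffusion flows via a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Curve diffusion flow, stability, curvature oscillation, Fourier weights}
\subjclass[2020]{53E40, 35B35, 35B40, 35K55}

\begin{abstract}
We give short proofs, at full strength, of the main theorems of Miura and Wheeler on the flow of closed planar curves with normal velocity $-(k_{ss}+ck^3)$. The stability of $\omega$-fold circles follows from one energy estimate, whose constants are unchanged when a submultiplicative Fourier weight is inserted. The trivial weight gives the monotonicity of the curvature oscillation, and nearly trivial weights give the decay of all derivatives of curvature. No separate higher-order estimates are needed. We also classify the stationary solutions without elliptic functions.
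\end{abstract}

\maketitle

\section{Introduction}

Convergence proofs for fourth-order curve flows usually have two stages. One first controls the curvature in $L^2$. One then derives an evolution equation for each derivative of curvature and estimates it by interpolation, following Dziuk, Kuwert and Sch\"atzle \cite{DKS02}. The aim of this paper is to show that, near a circle, the first stage can be arranged so that it already contains the second.

We consider, for $c\in\R$, the \emph{critical curve diffusion flow}
\begin{equation}\label{CCDF}\tag{CCDF}
\partial_t\gamma=-(k_{ss}+ck^3)N,\qquad \gamma(\cdot,0)=\gamma_0,
\end{equation}
introduced by Miura and Wheeler \cite{MW26}. Curves are smooth immersions into $\R^2=\mathbb C$, with arclength $s$, normal $N=i\gamma_s$ and curvature $k$ given by $\gamma_{ss}=kN$. The values $c=0$, $-1$ and $\frac12$ give the curve diffusion flow, Chen's flow and the free elastic flow.

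As in \cite{MW26}, we take as given the standard local theory: every closed $\gamma_0$ generates a unique smooth solution on a maximal interval $[0,T)$. We use no other result on parabolic equations. There are two main theorems in \cite{MW26}, and we reprove both.

\subsection{Classification of stationary solutions}

For an integer $j\geq1$ put $c_j:=2/(4j-1)^2$. The $j$-th \emph{super-lemniscate} is the curve whose curvature solves $k_{ss}+c_jk^3=0$ with $k(0)=c_j^{-1/2}$ and $k_s(0)=0$. In Jacobi's notation, $k=c_j^{-1/2}\cn(s;\frac12)$.

\begin{thm}[{\cite[Theorem 1.1]{MW26}}]\label{thm:stationary}
The equation $k_{ss}+ck^3=0$ is satisfied by some closed curve exactly when $c\in\{0,c_1,c_2,\dots\}$. Modulo similarities, reparametrisations and multiple coverings, that curve is the circle for $c=0$ and the $j$-th super-lemniscate for $c=c_j$.
\end{thm}

The original proof solves the equation by elliptic functions, transforms the closing condition by four substitutions, and finds the zeros of the resulting integral by a recursion. Here a complex first integral gives the closing integral directly, and Cauchy's theorem displays its zeros.

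\subsection{Dynamical stability of circles}

For a closed curve of length $L$ and turning number $\omega\geq1$, set
\[
\Kosc(\gamma):=L\int_\gamma\Big(k-\frac{2\pi\omega}{L}\Big)^2ds .
\]
Write $\gamma_\omega(x):=e^{ix}$, $x\in\R/2\pi\omega\Z$, for the unit $\omega$-circle, and define
\[
p_c(\xi):=2\xi^4-(6c+2)\xi^2+8c,\qquad
\hat\lambda=\hat\lambda_{c,\omega}:=\min_{\xi\in\omega^{-1}\Z\setminus\{0,\pm1\}}p_c(\xi).
\]

\begin{thm}[{\cite[Theorem 1.3]{MW26}}]\label{thm:stability}
Suppose that $c\in\R$ and the integer $\omega\geq1$ satisfy $\hat\lambda_{c,\omega}>0$. For some $\varepsilon=\varepsilon(c,\omega)>0$, every maximal solution of \eqref{CCDF} with turning number $\omega$ and $\Kosc(\gamma_0)\leq\varepsilon$ behaves as follows. The function $t\mapsto\Kosc(\gamma(\cdot,t))$ is non-increasing and tends to $0$ as $t\to T$. Moreover, for suitable $p(t)\in\R^2$ and after reparametrisation,
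\[
\frac{\gamma(\cdot,t)-p(t)}{\ell(t)}\to\gamma_\omega\qquad\text{in }C^\infty\text{ as }t\to T,
\]
where
\begin{enumerate}
\item $T=\infty$ and $\ell(t)=\sqrt[4]{4ct}$ if $c>0$;
\item $T=\infty$ and $\ell(t)$ is a constant $\sigma_\infty\in(0,\infty)$ if $c=0$;
\item $T<\infty$ and $\ell(t)=\sqrt[4]{4|c|(T-t)}$ if $c<0$.
\end{enumerate}
\end{thm}

The same estimate also gives the complementary result.

\begin{thm}[{\cite[Theorem 1.5]{MW26}}]\label{thm:instability}
If $\hat\lambda_{c,\omega}<0$, there are curves of turning number $\omega$ with arbitrarily small $\Kosc$ from which \eqref{CCDF} strictly increases $\Kosc$ for a short time.
\end{thm}

Special cases of Theorem \ref{thm:stability} go back to \cite{EMS98,W13} for $c=0$, to \cite{CWW23} for $c=-1$ (in both cases with $\omega=1$), and to \cite{MW25,AW25} for $c=\frac12$. The general proof in \cite{MW26} builds on Andrews and Wheeler \cite{AW25}. It expands the derivative of $\Kosc$ into a quadratic form and ten remainder terms, which are treated by Gagliardo--Nirenberg inequalities. Separately, it computes the evolution of every $\partial_s^mk$ by induction and bounds these derivatives by the interpolation inequalities of \cite{DKS02}. A further interpolation turns the bounds into decay.

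We replace these steps by Proposition \ref{prop:energy}, an estimate for the $\ell^2$-norm of the Fourier coefficients of the curvature. Its proof uses only the Cauchy--Schwarz inequality and Young's convolution inequality. It therefore holds, \emph{with the same constant}, for the weights $(1+\eta|\xi|)^m$ with $\eta$ small. As $\eta\to0$, the weighted norm of the initial curvature tends to its $L^2$-norm. Hence a smooth curve with small $\Kosc$ is already small in a norm equivalent to $H^m$, for every $m$, and the estimate applies to that norm as it stands.

Several ingredients are borrowed. The form with symbol $p_c$, the normalised time, and the quadratic smallness of the translation modes are from \cite{AW25,MW26}. Describing an interface by its length and tangent angle is the method of Hou, Lowengrub and Shelley \cite{HLS94}. Ye and Tanveer \cite{YT11} and Gancedo, Garc\'ia-Ju\'arez, Patel and Strain \cite{GGPS23} combined it with the closing condition to study nearly circular bubbles. Submultiplicative weights in energy estimates are familiar from the exponential weights of Foias and Temam \cite{FT89}. Our contribution is to combine these tools so that one estimate, under smallness of $\Kosc$ alone, proves the whole theorem.

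Section \ref{sec:stationary} contains the proof of Theorem \ref{thm:stationary}, and Section \ref{sec:stability} those of Theorems \ref{thm:stability} and \ref{thm:instability}. Section \ref{sec:discussion} records two small refinements.

\section{Classification of stationary solutions}\label{sec:stationary}

We begin with a case of Cauchy's classical beta integral \cite[(5.12.5)]{DLMF}, together with its usual proof.

\begin{lem}\label{lem:integral}
For $q>0$,
\[
I(q):=\int_{-\pi/2}^{\pi/2}\frac{e^{iq\phi}}{\sqrt{2\cos\phi}}\,d\phi
=2\sin\Big(\frac{(2q+1)\pi}{4}\Big)\int_0^1\frac{y^{q-1/2}}{\sqrt{1-y^2}}\,dy .
\]
In particular, the positive zeros of $I$ are $q=(4j-1)/2$, $j=1,2,\dots$.
\end{lem}

\begin{proof}
With principal branches, $z^{q-1/2}(1+z^2)^{-1/2}$ is holomorphic in the right half of the unit disc. It is continuous up to the boundary except at $0$ and $\pm i$, where it grows at most like an inverse square root. Its integral from $-i$ to $i$ along the semicircle is $iI(q)$. Along the diameter, the substitutions $z=\pm iy$ give $e^{i(2q+1)\pi/4}-e^{-i(2q+1)\pi/4}$ times the integral in $y$. The two values agree by Cauchy's theorem.
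\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stationary}]
On a closed stationary curve, multiplying the equation by $k$ and integrating gives $\int(k_s^2-ck^4)\,ds=0$. If $c<0$, this forces $k\equiv0$, which is impossible. If $c=0$, it forces $k$ to be constant, and circles are indeed stationary.

Let $c>0$ and $b:=\sqrt{2c}$. Consider any curve $\gamma:\R\to\mathbb C$ with $\gamma_s=e^{i\theta}$ whose curvature $k=\theta_s\not\equiv0$ solves the equation. Then
\[
Z:=\tfrac b2k^2-ik_s\qquad\text{satisfies}\qquad Z_s=ibkZ .
\]
So $|Z|$ is a constant $A>0$, and $(k,k_s)$ moves on the oval $\frac c2k^4+k_s^2=A^2$. The oval contains no equilibrium, so it is traversed periodically, with minimal period $P$, say. Dilations of $\gamma$ act transitively on the values $A>0$. Thus $\gamma$ is unique up to similarity and a shift of $s$, and it remains to decide when it closes.

Since $\operatorname{Re}Z\geq0$, we can write $Z=Ae^{i\phi}$ with $\phi$ smooth, $P$-periodic and valued in $[-\frac\pi2,\frac\pi2]$. Then $\phi_s=bk$, so $\theta=\phi/b$ after a rotation. Taking the real part of $Z$ gives $\phi_s^2=2Ab\cos\phi$. The angle $\phi$ increases from $-\frac\pi2$ to $\frac\pi2$ on the half of the oval where $k>0$, and decreases back on the other half. Therefore
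\[
\gamma(s+P)-\gamma(s)=\int_0^Pe^{i\theta}\,ds=\frac{2}{\sqrt{Ab}}\,I\Big(\frac1b\Big).
\]
Any period of $\gamma$ is a period of $k$, and hence a multiple of $P$. So $\gamma$ closes if and only if $I(1/b)=0$, and it then closes after length $P$. By Lemma \ref{lem:integral}, this happens exactly when $c=c_j$ for some $j\geq1$.
\end{proof}

\section{Dynamical stability of circles}\label{sec:stability}

In this section $\gamma$ is a maximal solution of \eqref{CCDF} with turning number $\omega\geq1$. For a function $g$ on $\R/2\pi\omega\Z$, we write $\av g$ for its mean and $\hat g(\xi):=\av{ge^{-i\xi x}}$, $\xi\in\omega^{-1}\Z$, for its Fourier coefficients. The letter $C$ denotes constants that depend only on $c$ and $\omega$.

\subsection{Constant-speed parametrisation}

Introduce the scale and the normalised time
\[
\sigma:=\frac{L}{2\pi\omega},\qquad \tau:=\int_0^t\sigma^{-4}\,dt'\in[0,\tau_*),
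\]
where $\tau_*\leq\infty$ corresponds to $t=T$. Reparametrise each curve by $x\in\R/2\pi\omega\Z$, smoothly in time, so that $\gamma_x=\sigma e^{i\theta}$. Our unknown is
\[
f:=\theta_x-1=\sigma k-1,\qquad\text{for which}\qquad \av f=0,\quad \Kosc=(2\pi\omega)^2\av{f^2}.
\]
We have $\sigma^3(k_{ss}+ck^3)=c+H$, where
\[
H:=f_{xx}+3cf+r,\qquad r:=c(3f^2+f^3).
\]
Reparametrisation changes only the tangential velocity, so
\begin{equation}\label{eq:velocity}
\gamma_\tau=\sigma\big(a-i(c+H)\big)e^{i\theta}
\end{equation}
for a smooth real function $a$. A shift $x\mapsto x+\beta(\tau)$ adds $\beta'$ to $\av a$, so we may assume that $\av a=0$.

\begin{lem}\label{lem:evolution}
With $\mu:=\sigma_\tau/\sigma$,
\begin{equation}\label{eq:a}
a_x=\mu-c-(cf+H+fH),\qquad \mu-c=\av{H+fH},
\end{equation}
and for every $\xi\neq0$,
\begin{equation}\label{eq:f}
\partial_\tau\hat f=-\tfrac12p_c(\xi)\hat f+(\xi^2-1)\hat r-\widehat{fH}+i\xi\,\widehat{af}.
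\end{equation}
\end{lem}

\begin{proof}
Equate $\partial_\tau\gamma_x$ with $\partial_x\gamma_\tau$ and divide by $\sigma e^{i\theta}$. The real and imaginary parts are
\[
\mu=a_x+(1+f)(c+H),\qquad \theta_\tau=a(1+f)-H_x .
\]
The first identity and its mean give \eqref{eq:a}. Differentiating the second gives
\[
f_\tau=-H_{xx}-H-cf-fH+(af)_x+\mu-c .
\]
Now take Fourier coefficients, and use $\hat H=(3c-\xi^2)\hat f+\hat r$ together with $(\xi^2-1)(\xi^2-3c)+c=\frac12p_c(\xi)$.
\end{proof}

\subsection{The energy estimate}

By a \emph{weight} we mean a function
\[
w(\xi)=(1+\eta|\xi|)^m,\qquad\text{where } m\geq0,\quad \eta>0,\quad (1+\eta)^m\leq2 .
\]
This includes $w\equiv1$. Every weight satisfies $w\geq1$, $w(\pm1)\leq2$ and $w(\xi+\xi')\leq w(\xi)w(\xi')$. We stress that the constants $C$ will not depend on $w$.

For $q\in\{1,2,\infty\}$ put $|g|_q:=\|w\hat g\|_{\ell^q}$, so that $|g|_\infty\leq|g|_2\leq|g|_1$. Submultiplicativity gives $w|\widehat{gh}|\leq(w|\hat g|)*(w|\hat h|)$, and hence, by Young's inequality,
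\begin{equation}\label{eq:product}
|gh|_2\leq|g|_1|h|_2,\qquad |gh|_\infty\leq|g|_2|h|_2 .
\end{equation}
If $\av g=0$, then the Cauchy--Schwarz inequality and $\sum_{\xi\neq0}\xi^{-2}<\infty$ give
\begin{equation}\label{eq:primitive}
|g|_1\leq C|g_x|_2,\qquad |g|_2\leq C|g_x|_\infty,\qquad |g_x|_2^2\leq|g|_2|g_{xx}|_2 .
\end{equation}
Finally, set
\[
X:=|f|_2,\qquad Y:=|f_{xx}|_2,\qquad Q:=\sum_{\xi\neq0}p_c(\xi)\,w(\xi)^2|\hat f(\xi)|^2 .
\]

\begin{prop}\label{prop:energy}
For every weight, and at every time when $X\leq1$,
\[
\Big|\frac{d}{d\tau}X^2+Q\Big|\leq CXY^2 .
\]
\end{prop}

\begin{proof}
By \eqref{eq:primitive},
\begin{equation}\label{eq:chain}
X\leq|f|_1\leq C|f_x|_1\leq CY,\qquad |f|_1^2\leq CXY .
\end{equation}
Using \eqref{eq:product} and $X\leq1$, we obtain in turn
\[
|r|_2\leq C\big(|f|_1+|f|_1^2\big)X\leq CXY,\qquad |H|_2\leq CY,\qquad |fH|_\infty\leq CXY .
\]
By \eqref{eq:a}, the nonzero modes of $a_x$ are those of $-(cf+H+fH)$. Hence
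\[
|a|_2\leq C|a_x|_\infty\leq C|cf+H+fH|_\infty\leq CY,\qquad |af|_\infty\leq CXY .
\]
Multiply \eqref{eq:f} by $2w^2\overline{\hat f}$, sum over $\xi\neq0$, and take real parts. This gives
\[
\Big|\frac{d}{d\tau}X^2+Q\Big|\leq2|r|_2(X+Y)+2|fH|_\infty|f|_1+2|af|_\infty|f_x|_1\leq CXY^2 .\qedhere
\]
\end{proof}

The hypothesis $\hat\lambda>0$ says nothing about the modes $\xi=\pm1$. These are small because the curve is closed. To see this, let $u$ be the primitive of $f$ with mean zero, so that
\begin{equation}\label{eq:theta}
\theta=x+\theta_0(\tau)+u .
\end{equation}

\begin{lem}\label{lem:closed}
We have $|\hat f(\pm1)|\leq\frac12\omega^2\av{f^2}$.
\end{lem}

\begin{proof}
Closedness gives $\av{e^{iu}e^{ix}}=0$, and also $\av{e^{ix}}=0$. Therefore
\[
|\hat f(\pm1)|=|\av{ue^{ix}}|=\big|\av{(e^{iu}-1-iu)e^{ix}}\big|\leq\tfrac12\av{u^2}\leq\tfrac12\omega^2\av{f^2}.\qedhere
\]
\end{proof}

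\subsection{Decay of the curvature and all its derivatives}

\begin{thm}\label{thm:decay}
If $\hat\lambda>0$, there is $\varepsilon=\varepsilon(c,\omega)>0$ such that the following holds whenever $\Kosc(\gamma_0)\leq\varepsilon$. The oscillation $\Kosc$ is non-increasing, and for each $m\geq0$ there is $C_m=C_m(c,\omega,\gamma_0)$ with
\begin{equation}\label{eq:decay}
\|f(\cdot,\tau)\|_{H^m}\leq C_me^{-\hat\lambda\tau/4}\qquad\text{for }0\leq\tau<\tau_* .
\end{equation}
\end{thm}

\begin{proof}
Fix a weight and suppose that $X\leq1$. Define $D$ like $Q$, but with $\max\{p_c,\hat\lambda\}$ in place of $p_c$. This symbol is at least $\hat\lambda$ and grows like $2\xi^4$, so $D\geq\hat\lambda X^2$ and $Y^2\leq CD$. The sums $D$ and $Q$ differ only at $\xi=\pm1$. Thus Lemma \ref{lem:closed}, the bound $w(\pm1)\leq2$ and \eqref{eq:chain} give $D-Q\leq CX^4\leq CXY^2$. By Proposition \ref{prop:energy}, there is $C_0=C_0(c,\omega)\geq1$ such that
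\[
\frac{d}{d\tau}X^2\leq-(1-C_0X)D .
\]
Put $\rho:=1/(2C_0)$. Whenever $X\leq\rho$, we obtain
\begin{equation}\label{eq:ode}
\frac{d}{d\tau}X^2\leq-\hat\lambda(1-C_0X)X^2\leq-\frac{\hat\lambda}2X^2 .
\end{equation}
If $X(0)<\rho$, then $X$ can therefore never reach $\rho$. It is non-increasing on $[0,\tau_*)$, and $X(\tau)\leq X(0)e^{-\hat\lambda\tau/4}$. The threshold $\rho$ is the same for all weights.

Take $\varepsilon:=(\pi\omega\rho)^2$, so that $\av{f^2}^{1/2}\leq\rho/2$ initially. The weight $w\equiv1$ shows that $\Kosc$ is non-increasing. Now fix $m$. Since $\gamma_0$ is smooth, dominated convergence gives
\[
\lim_{\eta\to0}\sum_\xi(1+\eta|\xi|)^{2m}|\hat f(\xi,0)|^2=\av{f(\cdot,0)^2}<\rho^2 .
\]
So for some $\eta=\eta(m,\gamma_0)>0$, the function $(1+\eta|\xi|)^m$ is a weight with $X(0)<\rho$. For this fixed $\eta$, the norm $|\cdot|_2$ is equivalent to the $H^m$-norm, and \eqref{eq:decay} follows.
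\end{proof}

\subsection{Convergence of the flow}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Take $\varepsilon$ from Theorem \ref{thm:decay}. By \eqref{eq:decay}, \eqref{eq:a} and $\av a=\av u=0$,
\begin{equation}\label{eq:all}
f,\ u,\ H,\ a,\ \mu-c\quad\text{are}\quad O(e^{-\hat\lambda\tau/4})\quad\text{in every }C^m .
\end{equation}

We first show that $\tau_*=\infty$. Otherwise, since $\mu=(\log\sigma)_\tau$ is bounded, $\sigma$ stays between two positive constants, and $T=\int_0^{\tau_*}\sigma^4\,d\tau<\infty$. By \eqref{eq:velocity}, $\gamma_\tau$ is bounded in every $C^m$. So $\gamma$ converges smoothly as $\tau\to\tau_*$, and the limit is immersed because $|\gamma_x|=\sigma$. The original parametrisation is $\gamma(\psi,\tau)$, where the diffeomorphisms $\psi(\cdot,\tau)$ solve $\psi_\tau=-a(\psi,\tau)$. By \eqref{eq:all}, these converge smoothly to a diffeomorphism. Restarting \eqref{CCDF} from the limit curve extends the solution beyond $T$, a contradiction.

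Hence $\tau\to\infty$ as $t\to T$, and $\Kosc\to0$. Let $p:=\av\gamma$. By \eqref{eq:theta}, $(\gamma-p)/\sigma$ is the mean-zero primitive of $e^{i(x+\theta_0+u)}$, and $u\to0$ smoothly. After shifting $x$ by $\theta_0-\frac\pi2$, we conclude that
\[
\frac{\gamma-p}{\sigma}\to\gamma_\omega\qquad\text{in }C^\infty .
\]

It remains to identify $T$ and to show that $\sigma/\ell\to1$. By \eqref{eq:all}, the function $(\log\sigma)_\tau-c$ is integrable, so
\begin{equation}\label{eq:sigma}
\sigma e^{-c\tau}\to\sigma_\infty\in(0,\infty).
\end{equation}
Thus $T=\int_0^\infty\sigma^4\,d\tau$ is finite exactly when $c<0$, and (ii) follows. In the original time variable,
\[
\frac{d}{dt}\sigma^4=4\mu\to4c\qquad\text{as }t\to T .
\]
For $c>0$, integration gives $\sigma^4\sim4ct$, which is (i). For $c<0$ we have $\sigma\to0$ by \eqref{eq:sigma}, and integration from $t$ to $T$ gives $\sigma^4\sim4|c|(T-t)$, which is (iii).
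\end{proof}

\subsection{Instability of circles}

As in \cite{MW26}, we perturb the circle by a single unstable mode.

\begin{proof}[Proof of Theorem \ref{thm:instability}]
Choose $\xi_0\in\omega^{-1}\Z\setminus\{0,\pm1\}$ with $p_c(\xi_0)<0$. For small $\delta>0$, let $\gamma_0(y):=(1+\delta\cos\xi_0y)e^{iy}$ on $\R/2\pi\omega\Z$. This curve has turning number $\omega$, and in every $C^m$,
\[
k=1+\delta(\xi_0^2-1)\cos\xi_0y+O(\delta^2),\qquad \sigma=1+O(\delta^2),\qquad x=y+O(\delta).
\]
Hence $f=\delta(\xi_0^2-1)\cos\xi_0x+O(\delta^2)$ in $C^2$, and $\Kosc(\gamma_0)=O(\delta^2)$. Proposition \ref{prop:energy} with $w\equiv1$ gives
\[
\frac{d}{d\tau}\Big|_{\tau=0}\av{f^2}=-\tfrac12p_c(\xi_0)(\xi_0^2-1)^2\delta^2+O(\delta^3).
\]
This is positive for small $\delta$, and the derivative stays positive for a short time by continuity.
\end{proof}

\section{Discussion}\label{sec:discussion}

We end with two by-products of the proof, both in the setting of Theorem \ref{thm:stability}.

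\subsection{Rates of convergence}

The bound $X\leq X(0)e^{-\hat\lambda\tau/4}$ gives $\int_0^\infty\hat\lambda X\,d\tau\leq4X(0)$. Inserting this into the first inequality in \eqref{eq:ode}, we find
\[
X(\tau)^2\leq e^{4C_0X(0)}X(0)^2e^{-\hat\lambda\tau}.
\]
Thus $\|f\|_{H^m}^2=O(e^{-\hat\lambda\tau})$ for every $m$. For $m=0$ this is the rate of \cite[Theorem 3.10]{MW26}. For $m\geq1$ it doubles the exponent stated in \cite[Corollary 3.11]{MW26}, because nothing is lost to interpolation.

\subsection{The translations}

The points $p(t)$ can be replaced by one fixed point; for $c=\frac12$ see also \cite{AW25}. Since $\av{e^{i\theta}}=0$, equations \eqref{eq:velocity}, \eqref{eq:all} and \eqref{eq:sigma} give
\[
p_\tau=\sigma\av{(a-iH)e^{i\theta}}=O\big(e^{(c-\hat\lambda/4)\tau}\big).
\]
If $c>0$, it follows that $p=o(\sigma)$, so no translation is needed. If $c\leq0$, then $p$ converges to a point $p_\infty$, and $p-p_\infty=o(\sigma)$.

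\end{document}
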